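\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\af}{\mathfrak a}
\newcommand{\h}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title[Harmonic torsion via a minimal filtration]{Harmonic Torsion of Algebraic Generalized Ricci Solitons via a Minimal Filtration}
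\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of the theorem of Chen, Chen and Zhu that an algebraic generalized Ricci soliton has harmonic torsion if it is nonshrinking or its Lie algebra is solvable. One filtration, constructed by linear algebra, replaces the nilpotent quotient, the stratification theory and the defect identity in the original proof. The argument also shows that the torsion of every expanding soliton is supported on the nilradical, and it recovers the structure theorem for solvable solitons.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}
In generalized geometry \cite{Hi2003,GaSt2021}, a Riemannian metric $g$ and a closed three-form $H$ are treated as one structure on $TM\oplus T^*M$. Its natural evolution is the generalized Ricci flow
\[
\partial_tg=-2\Ric_g+\tfrac12H^2,\qquad \partial_tH=-d\delta H,
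\]
where $H^2(X,Y)=\sum_{i,j}H(X,e_i,e_j)H(Y,e_i,e_j)$ and $\delta$ is the Riemannian codifferential. The form $H$ is called the torsion. It is harmonic when $\delta H=0$.

Fusi, Lafuente and Stanfield \cite{FuLaSt2024} studied left-invariant solutions that move by scaling and automorphisms. An algebraic generalized Ricci soliton is a finite-dimensional real Lie algebra $\g$ with a positive-definite inner product, together with $H\in\Lambda^3\g^*$, $\lambda\in\R$ and $D=D^*\in\Der(\g)$ such that
\begin{equation}\label{eq:soliton}
\left\{
\begin{aligned}
&R:=\Ric-\tfrac14H^2=\lambda I+D,\\
&d\delta H=2\lambda H-\rho(D)H,\\
&dH=0.
\end{aligned}
\right.
\end{equation}
Here $\rho$ is the natural action of endomorphisms on tensors, recalled in \eqref{eq:action}. The cases $\lambda<0$, $\lambda=0$ and $\lambda>0$ are called expanding, steady and shrinking. A solution on a nilpotent Lie algebra is a generalized nilsoliton.

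Whether generalized nilsolitons have harmonic torsion was asked in \cite[Question~7.12]{FuLaSt2024}, and Chen, Chen and Zhu showed in \cite{ChChZh2026a} that they do. Cort\'es, Dwivedi and Jetter \cite{CoDwJe2026} extended this to all left-invariant generalized Ricci solitons on simply connected nilpotent groups. For a nonnegative Killing form, harmonicity was obtained in \cite[Corollary~B]{FuLaSt2026} in the unimodular case, and in \cite{ChChZh2026b} in general by a defect identity for $\delta H$. Chen, Chen and Zhu removed the condition on the Killing form in \cite{ChChZh2026c}. Our purpose is to give a simpler proof of their result.

\begin{maintheorem}[\cite{ChChZh2026c}]\label{thm:harmonicity}
The following hold for every solution of \eqref{eq:soliton}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\lambda\le0$, then $\delta H=0$. If $\lambda=0$, then moreover $D=0$ and $\Ric=H^2/4$.
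\item If $\g$ is not unimodular, then $\lambda<0$, and so $\delta H=0$.
\item If $\g$ is solvable, then $\delta H=0$, whatever the sign of $\lambda$.
\end{enumerate}
\end{maintheorem}

Let $\n$ be the nilradical of $\g$ and put $\af=\n^\perp$. The proof gives $H(\af,\g,\g)=0$ for every expanding soliton, see Proposition~\ref{prop:nilradical}. For nonsolvable algebras this strengthens the identity $H(\af,\af,\g)=0$ of \cite[Corollary~4.3]{ChChZh2026c}. The second main theorem of that paper follows with little further work.

\begin{maintheorem}[\cite{ChChZh2026c}]\label{thm:structure}
For a solution of \eqref{eq:soliton} on a solvable Lie algebra, $\af$ is abelian, $H(\af,\g,\g)=0$, and $\ad_A$ is normal for all $A\in\af$.

The expanding solvable solutions with constant $\lambda$ are exactly the orthogonal semidirect products $\af\ltimes\n$ of the following kind. The pair $(\n,H)$ is a generalized nilsoliton with constant $\lambda$, and $H$ is extended by zero. The subalgebra $\af\subset\Der(\n)$ is abelian and consists of normal operators with $\rho(A)H=0$. The map $A\mapsto S(A):=\Sym A$ is injective on $\af$, and
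\begin{equation}\label{eq:horizontal-metric}
\langle A,A'\rangle=-\lambda^{-1}\tr\bigl(S(A)S(A')\bigr)\qquad(A,A'\in\af).
\end{equation}
\end{maintheorem}

We now outline the argument and its sources. Following \cite{FuLaSt2024,FuLaSt2026}, we encode \eqref{eq:soliton} in one operator $L$ on the twisted cotangent Lie algebra $\h=\g\oplus\g^*$. Let $c=-\lambda>0$. Among the weighted filtrations compatible with the structure of $\h$, we take one whose weights have the least sum of squares. It is unique, so it consists of ideals. Its weights can then be truncated to $[-c,c]$, so by minimality they already lie in this interval. This bound controls the Killing form. If $\beta$ is the symmetric operator of the filtration and $P=\Sym L$, we obtain
\[
|\beta|^2\le|P|^2\le\langle P,\beta\rangle.
\]
The first inequality holds because the spectrum of $L$ defines a competing filtration, and the second comes from the curvature formula. Equality forces $L$ to be normal, which is all that is needed when $\g$ is unimodular. One commutator computation removes the mean-curvature term in general.

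Minimal filtrations and the midpoint proof of their uniqueness are due to Kempf \cite{Ke1978}. Pairing the Ricci operator with such an optimal direction is Lauret's method \cite{La2010}, developed for solitons in \cite{La2011,LaLa2014}. B\"ohm and Lafuente \cite[Section~5]{BoLa2018} used the optimal direction of a whole nonnilpotent Lie algebra. The commutator computation adapts arguments of \cite{He1998,La2011,LaLa2014}. The closest work is \cite{ChChZh2026c}, whose central step is also an equality of the type $P=\beta$. There the operator is built on a nilpotent subquotient of $\h$ from the stratification theory of \cite{BoLa2020}, its positivity is proved at an auxiliary critical bracket, and the proof ends with the defect identity of \cite{ChChZh2026b}. The truncation and the comparison with the spectrum of $L$ make all these steps unnecessary. Apart from textbook algebra, we use only the standard formulas for $\Ric$ and $\delta$ on a Lie group and the sign of the scalar curvature of a solvable group. Like \cite{ChChZh2026c}, we do not settle the general shrinking case.

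Section~\ref{sec:preliminaries} rewrites the soliton equations on $\h$. Section~\ref{sec:filtration} constructs the minimal filtration. Section~\ref{sec:harmonicity} completes the proof of Theorem~\ref{thm:harmonicity}. Section~\ref{sec:structure} identifies the nilradical and deduces Theorem~\ref{thm:structure}.

\section{Algebraic solitons and the twisted cotangent Lie algebra}\label{sec:preliminaries}
In this section, we collect the standard formulas and express \eqref{eq:soliton} through one operator on $\g\oplus\g^*$.

All tensors carry the full contraction inner product. Thus $\langle A,A'\rangle=\tr(A^*A')$ for endomorphisms, and we write $\Sym A=(A+A^*)/2$. An endomorphism $A$ acts on covariant tensors, brackets and endomorphisms by
\begin{equation}\label{eq:action}
\begin{gathered}
(\rho(A)\omega)(X_1,\ldots,X_p)=-\sum_j\omega(X_1,\ldots,AX_j,\ldots,X_p),\\
\rho(A)\mu=A\mu-\mu(A\,\cdot,\cdot)-\mu(\cdot,A\,\cdot),\qquad \rho(A)T=[A,T].
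\end{gathered}
\end{equation}
Since $\rho$ is a representation and $\rho(A)^*=\rho(A^*)$, every tensor $v$ satisfies
\begin{equation}\label{eq:commutator}
\langle\rho([A,A^*])v,v\rangle=|\rho(A^*)v|^2-|\rho(A)v|^2.
\end{equation}
We will use the following well-known fact three times.

\begin{lemma}\label{lem:complement}
Let $T_1,\ldots,T_r$ be endomorphisms of a Euclidean space with $\sum_i[T_i,T_i^*]=0$. If they all preserve a subspace, then they preserve its orthogonal complement.
\end{lemma}

\begin{proof}
The orthogonal projection $\Pi$ onto the subspace satisfies $T_i\Pi=\Pi T_i\Pi$. Hence
\[
0=\sum_i\tr(\Pi[T_i,T_i^*])=\sum_i\bigl(|\Pi T_i|^2-|T_i\Pi|^2\bigr)=\sum_i|\Pi T_i(I-\Pi)|^2.\qedhere
\]
\end{proof}

Let $\mu$ be the bracket of $\g$ and $(e_i)$ an orthonormal basis. Define the mean-curvature vector $U$, the Killing operator $B$ and the moment operator $M$ by
\begin{gather}
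\langle U,X\rangle=\tr\ad_X,\qquad \langle BX,Y\rangle=\tr(\ad_X\ad_Y),\notag\\
\langle MX,Y\rangle=-\tfrac12\langle\ad_X,\ad_Y\rangle+\tfrac14\sum_{i,j}\langle[e_i,e_j],X\rangle\langle[e_i,e_j],Y\rangle.\label{eq:moment}
\end{gather}
By \cite[Corollary~7.38]{Be1987} and \cite[equation~(4)]{FuLaSt2026},
\begin{equation}\label{eq:ricci}
\Ric=M-\tfrac12B-\Sym\ad_U,\qquad \delta H=\sigma+\iota_UH,
\end{equation}
where the two-form $\sigma$ is determined by $3\langle\sigma,\alpha\rangle=\langle H,d\alpha\rangle$ for $\alpha\in\Lambda^2\g^*$. In particular,
\begin{equation}\label{eq:milnor}
\langle\Ric X,X\rangle=-|\Sym\ad_X|^2\qquad\text{if }X\perp[\g,\g].
\end{equation}
For every endomorphism $A$, the definitions give
\begin{equation}\label{eq:pairings}
\langle\rho(A)\mu,\mu\rangle=4\tr(MA),\qquad \langle\rho(A)H,H\rangle=-3\tr(H^2A).
\end{equation}
A derivation annihilates the bracket, the Killing form and the one-form $\tr\ad$. Therefore
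\begin{equation}\label{eq:derivation}
\tr(MA)=\tr(BA)=0,\qquad A^*U=0\qquad(A\in\Der(\g)).
\end{equation}

Fix a solution of \eqref{eq:soliton}, and put $c=-\lambda$, $Q=D+\ad_U\in\Der(\g)$ and $F=\Sym Q$. Cartan's formula gives $d\iota_UH=\rho(\ad_U)H$. By \eqref{eq:ricci}, the soliton equations become
\begin{equation}\label{eq:reduced}
M-\tfrac12B-\tfrac14H^2=F-cI,\qquad d\sigma+\rho(Q)H=-2cH.
\end{equation}

Give $\h=\g\oplus\g^*$ the product inner product and the neutral form $q(X+\xi,Y+\zeta)=\xi(Y)+\zeta(X)$. Then $q=\langle J\cdot,\cdot\rangle$ for an orthogonal involution $J$. The bracket
\[
[X+\xi,Y+\zeta]=[X,Y]-\zeta\circ\ad_X+\xi\circ\ad_Y+H(X,Y,\cdot)
\]
satisfies the Jacobi identity because $dH=0$. This is the twisted cotangent Lie algebra of \cite{Bo1997}. The subspace $\g^*$ is an ideal, and $\ad_{X+\xi}$ is block triangular with diagonal blocks $\ad_X$ and $-(\ad_X)^*$. So the Killing operator of $\h$ is $2\widehat B$, where $\widehat B=B\oplus0$.

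For a skew-symmetric bilinear map $\mu'\colon\g\times\g\to\g$ and a three-form $H'$ on $\g$, define a three-form on $\h$ by
\[
\tau_{\mu',H'}(X_1+\xi_1,X_2+\xi_2,X_3+\xi_3)=H'(X_1,X_2,X_3)+\sum_{\mathrm{cyc}}\xi_1(\mu'(X_2,X_3)).
\]
Then $\tau:=\tau_{\mu,H}$ equals $q([\cdot,\cdot],\cdot)$. Since it is alternating, inner derivations of $\h$ annihilate $q$, and hence also $\tau$.

The Lie algebra $\so(q)$ consists of the block matrices with diagonal blocks $A$, $-A^*$ and skew-symmetric off-diagonal blocks. It is closed under adjoints. For $A\in\mathfrak{gl}(\g)$ and $\alpha\in\Lambda^2\g^*$, let $K_\alpha X=\iota_X\alpha$ and set
\[
Z_{A,\alpha}=\begin{pmatrix}A&0\\K_\alpha&-A^*\end{pmatrix},\qquad L=Z_{Q-cI,\,-\sigma},\qquad P=\Sym L.
\]
The next statement is a form of \cite[Lemma~7.6]{FuLaSt2024} and \cite[Theorem~3.1]{FuLaSt2026}.

\begin{proposition}\label{prop:double}
We have $\rho(L)\tau=c\tau$ and
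\begin{align}
\langle P+\widehat B,Z\rangle&=\tfrac16\langle\rho(Z)\tau,\tau\rangle\qquad(Z\in\so(q)),\label{eq:curvature}\\
|P|^2&=\tfrac c6|\tau|^2+c\tr B.\label{eq:norm}
\end{align}
\end{proposition}

\begin{proof}
Since $d\alpha(X_1,X_2,X_3)=\sum_{\mathrm{cyc}}\alpha(X_1,[X_2,X_3])$, the definition of $\tau_{\mu',H'}$ gives
\begin{equation}\label{eq:double-action}
\rho(Z_{A,\alpha})\tau=\tau_{\rho(A)\mu,\;\rho(A)H-d\alpha},\qquad
\langle\tau_{\mu',H'},\tau\rangle=3\langle\mu',\mu\rangle+\langle H',H\rangle.
\end{equation}
Now $\rho(Q-cI)\mu=c\mu$, and $\rho(Q-cI)H+d\sigma=cH$ by \eqref{eq:reduced}. Thus $\rho(L)\tau=c\tau$.

Both sides of \eqref{eq:curvature} depend only on $\Sym Z$, and every element of $\so(q)$ has the same symmetric part as some $Z_{A,\alpha}$. For $Z=Z_{A,\alpha}$, equations \eqref{eq:double-action}, \eqref{eq:pairings} and \eqref{eq:reduced} give
\begin{align*}
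\tfrac16\langle\rho(Z)\tau,\tau\rangle
&=2\tr\bigl((M-\tfrac14H^2)A\bigr)-\tfrac12\langle\sigma,\alpha\rangle\\
&=2\tr\bigl((F-cI)A\bigr)-\tfrac12\langle\sigma,\alpha\rangle+\tr(BA)=\langle P+\widehat B,Z\rangle.
\end{align*}
Finally, $\langle\widehat B,L\rangle=-c\tr B$ by \eqref{eq:derivation}, so the choice $Z=L$ yields \eqref{eq:norm}.
\end{proof}

\section{A minimal filtration and its weight operator}\label{sec:filtration}
In this section, we assume $c>0$ and construct the test operator for \eqref{eq:curvature}.

A \emph{weighted basis} is a basis $(u_i)$ of $\h$, not necessarily orthonormal, with a real weight $b_i$ attached to each $u_i$. It defines the \emph{filtration}
\[
\h^t=\operatorname{span}\{u_i:b_i\ge t\}\qquad(t\in\R).
\]
The filtration determines the weights up to order, and we call $\sum_ib_i^2$ its \emph{energy}. By the Gram--Schmidt process, every filtration comes from an orthonormal weighted basis. Any two filtrations come from two weightings of one basis. This is the standard fact that two flags have a common adapted basis, that is, the Bruhat decomposition of the general linear group.

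We call a filtration \emph{admissible} if its weights have sum zero and
\[
q(\h^r,\h^s)=0\quad\text{for }r+s>0,\qquad \tau(\h^r,\h^s,\h^t)=0\quad\text{for }r+s+t>-c.
\]
In any weighted basis defining the filtration, these conditions read
\begin{equation}\label{eq:admissible}
\left\{
\begin{aligned}
&\textstyle\sum_ib_i=0,\\
&b_i+b_j\le0&&\text{whenever }q(u_i,u_j)\ne0,\\
&b_i+b_j+b_k\le-c&&\text{whenever }\tau(u_i,u_j,u_k)\ne0.
\end{aligned}
\right.
\end{equation}

\begin{proposition}\label{prop:filtration}
Let $z_i$ be the complex eigenvalues of $L$, listed with multiplicity. There is a symmetric operator $\beta\in\so(q)$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\beta|^2\le\sum_i(\re z_i)^2$,
\item $\langle\rho(\beta)\tau,\tau\rangle\ge c|\tau|^2$,
\item $-cI\le\beta\le cI$,
\item $\widehat B(\beta+cI)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a minimizer.} Write $\h=\bigoplus_t\h(t)$, where the complexification of $\h(t)$ is the sum of the generalized eigenspaces of $L$ with eigenvalues of real part $t$. Since $\rho(L)q=0$, the form $q$ vanishes on two generalized eigenvectors unless their eigenvalues add up to $0$. Since $\rho(L)\tau=c\tau$, the form $\tau$ vanishes on three of them unless their eigenvalues add up to $-c$. Also $\tr L=0$. Giving weight $t$ to a basis of each $\h(t)$ therefore defines an admissible filtration, of energy $\sum_i(\re z_i)^2$.

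The conditions \eqref{eq:admissible} are closed, so the admissible orthonormal weighted bases of at most this energy form a nonempty compact set. Choose one, $(u_i,b_i)$, of least energy. Its filtration $(\h^t)$ has least energy among all admissible filtrations. Define $\beta u_i=b_iu_i$. Then (a) holds, and so does (b), because
\[
\langle\rho(\beta)\tau,\tau\rangle=-\sum_{i,j,k}(b_i+b_j+b_k)\,\tau(u_i,u_j,u_k)^2.
\]
The matrix $(q(u_i,u_j))$ is orthogonal, so $\sum_{i,j}(b_i+b_j)\,q(u_i,u_j)^2=2\sum_ib_i=0$. No term of this sum is positive, so all terms vanish. This says that $\beta\in\so(q)$, or $J\beta=-\beta J$. In particular, the weights, counted with multiplicity, are symmetric about zero.

\smallskip
\emph{Step 2: the minimizer consists of ideals.} Represent two admissible filtrations of least energy $E$ by weights $(a_i)$ and $(a_i')$ on a common basis. The weights $(a_i+a_i')/2$ satisfy \eqref{eq:admissible} and have energy $E-\frac14\sum_i(a_i-a_i')^2$. Hence $a_i=a_i'$, and the minimal filtration is unique. The automorphisms $\exp(\ad_u)$, $u\in\h$, preserve $q$ and $\tau$. They therefore preserve admissibility and energy, and must fix the minimal filtration. So every $\h^t$ is an ideal. Since $\tau(u_i,u_j,u_k)=q([u_k,u_i],u_j)$ and $[u_k,u_i]\in\h^{b_i}$, it follows that
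\begin{equation}\label{eq:pairs}
b_i+b_j\le0\qquad\text{whenever }\tau(u_i,u_j,u_k)\ne0.
\end{equation}

\smallskip
\emph{Step 3: truncation.} Let $\bar b_i$ be the point of $[-c,c]$ nearest to $b_i$. The map $b\mapsto\bar b$ is odd and nondecreasing. Thus $\sum_i\bar b_i=0$, and $b_i+b_j\le0$ implies $\bar b_i+\bar b_j\le0$. Suppose that $\tau(u_i,u_j,u_k)\ne0$. If none of the three weights is less than $-c$, then none of them increases, and $\bar b_i+\bar b_j+\bar b_k\le-c$. Otherwise we may assume $b_k<-c$. Then $\bar b_k=-c$ and $\bar b_i+\bar b_j\le0$ by \eqref{eq:pairs}, which gives the same bound. So $(u_i,\bar b_i)$ is admissible. By minimality $\bar b_i=b_i$ for all $i$, which is (c).

\smallskip
\emph{Step 4: the Killing form.} We have $\langle[u_i,u_j],u_k\rangle=\tau(u_i,u_j,Ju_k)$ and $Ju_k\in\h^{-b_k}$. This number therefore vanishes unless $b_k\ge b_j+(b_i+c)$. By (c), no $\ad_{u_i}$ lowers weights, and $\ad_{u_i}$ raises them strictly if $b_i\ne-c$. In that case $\tr(\ad_{u_i}\ad_{u_j})=0$ for all $j$, that is, $\widehat Bu_i=0$. This proves (d).
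\end{proof}

\section{Normality and harmonic torsion}\label{sec:harmonicity}
In this section, we show that both summands of $\delta H=\sigma+\iota_UH$ vanish on an expanding soliton, and then prove Theorem~\ref{thm:harmonicity}.

\begin{proposition}\label{prop:normal}
If $c>0$, then $\sigma=0$ and $\rho(P)\tau=c\tau$. Moreover,
\begin{equation}\label{eq:grading}
F\in\Der(\g),\qquad \rho(F)H=-2cH,\qquad 0\le F\le2cI,\qquad BF=0.
\end{equation}
\end{proposition}

\begin{proof}
Take $\beta$ from Proposition~\ref{prop:filtration}. By \eqref{eq:curvature}, (b), (d) and \eqref{eq:norm},
\[
\langle P,\beta\rangle\ge\tfrac c6|\tau|^2+c\tr B=|P|^2.
\]
By Schur's triangularization theorem, $L=\operatorname{diag}(z_i)+N$ in a unitary basis of $\h\otimes\mathbb C$, with $N$ strictly upper triangular. Then (a) gives
\[
|P|^2=\sum_i(\re z_i)^2+\tfrac12|N|^2\ge|\beta|^2+\tfrac12|N|^2.
\]
Together these inequalities yield $|P-\beta|^2+\frac12|N|^2\le0$. Hence $P=\beta$ and $L$ is normal.

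The operator $L$ preserves $\g^*$, so it preserves $\g$ by Lemma~\ref{lem:complement}. This means that $\sigma=0$, and $P=Z_{F-cI,0}$. An eigenvector of the normal operator $\rho(L)$ with real eigenvalue is an eigenvector of its adjoint with the same eigenvalue, so $\rho(P)\tau=c\tau$. By \eqref{eq:double-action}, this gives the first two assertions of \eqref{eq:grading}. The last two are (c) and (d).
\end{proof}

This settles the unimodular expanding case. For the term $\iota_UH$, decompose $\g$ orthogonally as
\[
\g=\g_0\oplus\m\oplus\g_{2c},\qquad \g_0=\ker F,\qquad \g_{2c}=\ker(F-2cI),
\]
and decompose $\g^*$ accordingly.

\begin{proposition}\label{prop:vertical}
If $c>0$, then $\g_{2c}=0$ and $H(\g_0,\g,\g)=0$. Moreover, $\sum_i[A_i,A_i^*]=0$, where $A_i=\ad_{w_i}|_\m$ for an orthonormal basis $(w_i)$ of $\g_0$.
\end{proposition}

\begin{proof}
Write $\h=\h_-\oplus W\oplus\h_+$, where
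\[
\h_-=\g_0\oplus\g_{2c}^*,\qquad W=\m\oplus\m^*,\qquad \h_+=\g_{2c}\oplus\g_0^*.
\]
The operator $P$ equals $\pm cI$ on $\h_\pm$, and its eigenvalues on $W$ lie in $(-c,c)$. Since $P\in\so(q)$ and $\rho(P)\tau=c\tau$, the operator $P+cI$ is a derivation of $\h$. Thus $\ad_w$ commutes with $P$ for $w\in\h_-$, and preserves $W$. Choose an orthonormal basis $(w_i)$ of $\h_-$. Let $T_i\in\so(q)$ be equal to $\ad_{w_i}$ on $W$ and to zero on $\h_-\oplus\h_+$, and put
\[
C=\sum_i[T_i,T_i^*]\in\so(q).
\]
We have $\langle P,C\rangle=0$ because $[P,T_i]=0$, and $\langle\widehat B,C\rangle=0$ because $B\m=0$. So \eqref{eq:curvature} gives $\langle\rho(C)\tau,\tau\rangle=0$.

Only components of $\tau$ with an argument in $W$ contribute to this pairing. The form $\tau$ vanishes on eigenvectors of $P$ unless their eigenvalues add up to $-c$. If one argument lies in $W$, then none lies in $\h_+$ and at most one lies in $\h_-$. The contributing components are therefore the restriction $\tau_W$ of $\tau$ to $W$ and the two-forms $\tau(w_i,\cdot,\cdot)|_W=q(T_i\,\cdot,\cdot)$, the latter in three positions. Here $\rho(T_i)\tau_W=0$, and $T\mapsto q(T\,\cdot,\cdot)$ is an $\so(q)$-equivariant isometry. Using \eqref{eq:commutator}, we get
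\[
0=\langle\rho(C)\tau_W,\tau_W\rangle+3\sum_i\langle[C,T_i],T_i\rangle=\sum_i|\rho(T_i^*)\tau_W|^2+3|C|^2.
\]
Hence $C=0$. The operators $T_i$ preserve $\m^*=W\cap\g^*$, so they preserve $\m$ by Lemma~\ref{lem:complement}. Since $q(\m,\m)=0$, this gives $\tau(\h_-,\m,\m)=0$, that is,
\begin{equation}\label{eq:splitting}
H(\g_0,\m,\m)=0,\qquad [\m,\m]\perp\g_{2c}.
\end{equation}

As $F$ is a derivation with spectrum in $[0,2c]$, the subspace $\g_{2c}$ is an abelian ideal of $\g$, and \eqref{eq:splitting} shows that $\g_0\oplus\m$ is a subalgebra. The orthogonal projection $\Pi$ onto $\g_{2c}$ is therefore a derivation. By \eqref{eq:reduced} and \eqref{eq:derivation},
\[
c\dim\g_{2c}=\tr\bigl((F-cI)\Pi\bigr)=-\tfrac14\tr(H^2\Pi)\le0.
\]
Thus $\g_{2c}=0$. Now $\rho(F)H=-2cH$ gives $H(\g_0,\g_0,\g)=0$, and with \eqref{eq:splitting} we obtain $H(\g_0,\g,\g)=0$. Finally, $\h_-=\g_0$, and the last assertion is the restriction of $C=0$ to $\m$.
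\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonicity}]
Let $\lambda<0$. Since $F$ is a symmetric derivation, \eqref{eq:derivation} gives $U\in\g_0$. Hence $\delta H=\sigma+\iota_UH=0$ by Propositions~\ref{prop:normal} and~\ref{prop:vertical}.

For (ii) we argue as in \cite[Proposition~2.1]{ChChZh2026c}. For any $\lambda$, we have $DU=0$ and $U\perp[\g,\g]$, so \eqref{eq:soliton} and \eqref{eq:milnor} give
\[
\lambda|U|^2=\langle RU,U\rangle\le-|\Sym\ad_U|^2.
\]
If $U\ne0$, the right-hand side is negative, because $\tr\ad_U=|U|^2$. This proves (ii).

Now let $\lambda\ge0$. Then $U=0$, so $F=D$ and $\delta H=\sigma$. If $\lambda=0$, then $P=0$ by \eqref{eq:norm}. Thus $D=0$ and $\delta H=0$, and $\Ric=H^2/4$. This completes (i).

It remains to treat solvable $\g$ with $\lambda>0$. Here $\scal=-\frac14|\mu|^2-\frac12\tr B$ and $|\tau|^2=3|\mu|^2+|H|^2$, so \eqref{eq:norm} reads
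\[
|P|^2=2\lambda\bigl(\scal-\tfrac1{12}|H|^2\bigr).
\]
Every left-invariant metric on a solvable Lie group has $\scal\le0$ \cite[Theorem~3.1]{Mi1976}. Hence $H=0$ and $P=0$, which proves (iii).
\end{proof}

\section{The nilradical and solvable extensions}\label{sec:structure}
In this section, we identify $\m$ with the nilradical and derive Theorem~\ref{thm:structure}. Nothing below is needed for Theorem~\ref{thm:harmonicity}.

\begin{proposition}\label{prop:nilradical}
For an expanding soliton on any Lie algebra, the nilradical $\n$ is the image of $F$. Consequently, $\af=\n^\perp=\ker F$ is a subalgebra and $H(\af,\g,\g)=0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:vertical}, the image of $F$ is $\m$. It is a nilpotent ideal, since $F$ is a nonnegative derivation. So $\n=\n_0\oplus\m$, where $\n_0=\n\cap\g_0$ is an ideal of $\g_0$. The centralizer of $\n_0$ in $\m$ is $\g_0$-invariant. By Proposition~\ref{prop:vertical} and Lemma~\ref{lem:complement}, so is its orthogonal complement in $\m$. On this complement $\n_0$ acts by nilpotent operators with zero common kernel, so the complement is zero by Engel's theorem. Thus $[\n_0,\m]=0$, and the center $\mathfrak z$ of $\n_0$ is an abelian ideal of $\g$.

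Let $\Pi$ be the orthogonal projection onto $\mathfrak z$. Then $\rho(\Pi)\mu$ vanishes on $\mathfrak z\times\g$ and equals $\Pi\mu$ on $\mathfrak z^\perp\times\mathfrak z^\perp$. So $\tr(M\Pi)\ge0$ by \eqref{eq:pairings}. An abelian ideal lies in the kernel of $B$, while $F$ and $H^2$ vanish on $\mathfrak z\subset\g_0$. Hence \eqref{eq:reduced} gives $-c\dim\mathfrak z=\tr(M\Pi)\ge0$. The nilpotent algebra $\n_0$ thus has zero center, and $\n_0=0$.
\end{proof}

The remaining computations are the usual ones for normal extensions, compare \cite[Section~4]{La2011} and \cite[Section~5]{ChChZh2026c}.

\begin{lemma}\label{lem:extension}
Let $\g=\af\ltimes\n$ be an orthogonal semidirect product with $\n$ nilpotent and $\af$ abelian, and let $H\in\Lambda^3\n^*$ be extended by zero. Suppose that each $A\in\af$ acts on $\n$ by a normal derivation, again denoted by $A$, with $\rho(A)H=0$. Put $R_\n=\Ric_\n-\frac14H^2$.
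\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $S(A)$ is a derivation of $\n$ annihilating $H$. Both $S(A)$ and $R_\n$ commute with $\af$.
\item The forms $dH$ and $\delta H$ are the extensions by zero of $d_\n H$ and $\delta_\n H$.
\item We have $U\in\af$, $R|_\n=R_\n-S(U)$, and $\langle RA,A'\rangle=-\tr(S(A)S(A'))$ for $A,A'\in\af$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:commutator}, $A^*$ annihilates every tensor that $A$ annihilates. This applies to the bracket $\mu_\n$, to $H$ and to each $A'\in\af$. It also follows that $\langle\rho([A,T])v,v\rangle=0$ for $v\in\{\mu_\n,H\}$ and all $T\in\mathfrak{gl}(\n)$. Since $\Ric_\n$ is the moment operator of $\n$, \eqref{eq:pairings} gives $\tr(R_\n[A,T])=0$ for all $T$. Hence $[R_\n,A]=0$.

(c) Derivations of $\n$ preserve its lower central series, and for $X\in\n$ the operator $\ad_X$ maps each term into the next. So $U\in\af$, $B\n=0$ and $\tr(A^*\ad_X|_\n)=0$. By \eqref{eq:moment}, $\langle MA,X\rangle=-\frac12\tr(A^*\ad_X|_\n)=0$ and $M|_\n=\Ric_\n+\frac12\sum_i[A_i,A_i^*]=\Ric_\n$, where $(A_i)$ is an orthonormal basis of $\af$. Now apply \eqref{eq:ricci} on $\n$, and polarize \eqref{eq:milnor} on $\af$.

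(b) Restriction to $\n$ commutes with $d$, and $\iota_AdH=\rho(\ad_A)H-d\iota_AH=0$ for $A\in\af$. This gives the claim for $dH$. The claim for $\delta H$ follows from \eqref{eq:ricci}, because $\langle H,d\alpha\rangle=\langle H,d_\n(\alpha|_\n)\rangle$ and $\iota_UH=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Since $\g$ is solvable, $[\g,\g]\subset\n$. If $\lambda>0$, the proof of Theorem~\ref{thm:harmonicity} gives $P=0$. Then $D=-\lambda I$ is a derivation, so $\g$ is abelian and $\af=0$. If $\lambda=0$, then $\frac14|H|^2=\scal\le0$, so $H=0$ and $\Ric=0$. By \eqref{eq:milnor}, $\ad_A$ is skew-symmetric for $A\in\af$. In particular it is normal and preserves $\af=\n^\perp$, so $[\af,\af]\subset\af\cap\n=0$.

Let $\lambda<0$. Proposition~\ref{prop:nilradical} gives $H(\af,\g,\g)=0$ and $[\af,\af]\subset\af\cap\n=0$. Write $A$ also for $\ad_A|_\n$. It commutes with the operators $A_i$ of Proposition~\ref{prop:vertical}, so \eqref{eq:commutator} gives
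\[
0=\sum_i\langle[[A_i,A_i^*],A],A\rangle=\sum_i|[A_i^*,A]|^2.
\]
As $A^*$ is a linear combination of the $A_i^*$, the operators $A$ and $\ad_A=0\oplus A$ are normal. Also $\rho(\ad_A)H=d\iota_AH=0$, so Lemma~\ref{lem:extension} applies. The operator $D=F-\Sym\ad_U$ vanishes on $\af$, and part (c) gives \eqref{eq:horizontal-metric}. In particular, $S$ is injective and $\af$ embeds in $\Der(\n)$. On $\n$, part (c) gives $R_\n=\lambda I+F|_\n$. Since $d_\n H=0$ and $\delta_\n H=0$ by part (b), and $\rho(F)H=2\lambda H$, the pair $(\n,H)$ is a generalized nilsoliton with constant $\lambda$.

Conversely, take data as in the theorem, and let $D_\n=R_\n-\lambda I$ be the nilsoliton derivation. By Theorem~\ref{thm:harmonicity}, $\delta_\n H=0$, and so $\rho(D_\n)H=2\lambda H$. By Lemma~\ref{lem:extension}(a), $D=0\oplus(D_\n-S(U))$ is a symmetric derivation of $\af\ltimes\n$ with $\rho(D)H=2\lambda H$. Part (b) gives $dH=0$ and $\delta H=0$, and part (c) with \eqref{eq:horizontal-metric} gives $R=\lambda I+D$. Thus \eqref{eq:soliton} holds. Here $F=0\oplus D_\n$, so Proposition~\ref{prop:nilradical}, applied first to $\n$ and then to $\af\ltimes\n$, shows that $\n$ is the nilradical of the extension.
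\end{proof}

\end{document}
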